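\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BK}{\mathbb K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{$N^3$ growth of the M5-brane index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the superconformal index of $N$ M5-branes, as given by the sum over nested Young diagrams proposed by Bullimore and Mouland. On a family of surfaces in the space of fugacities we reduce this sum to a finite combination of Jacobi forms. We deduce a Cardy formula, whose exponent is the entropy function of $AdS_7$ black holes. We also prove the $N^3$ law for the coefficients: for large $N$ and $J\ge N^{3+\epsilon}$, the logarithm of the largest coefficient up to level $J$ is of order $\sqrt{N^3J}$.
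\end{abstract}

\maketitle

\section{Introduction}

In 1996 I.~Klebanov and A.~Tseytlin \cite{KT} found that the entropy of $N$ coincident M5-branes, computed in supergravity, is proportional to $N^3$. The six dimensional $(2,0)$ theory on the branes has no known Lagrangian, and it is an old problem to exhibit that many states in it. Its supersymmetric states are counted by the index \cite{BBMR}
\[
I_N=\operatorname{Tr}\,(-1)^F p_1^{J_1}p_2^{J_2}Q^{J_3}x^{R_1}y^{R_2},\qquad xy=p_1p_2Q .
\]
Write the five fugacities as $e^{-\omega_1},e^{-\omega_2},e^{-\omega_3},e^{-\Delta_1},e^{-\Delta_2}$, with $\Delta_1+\Delta_2-\omega_1-\omega_2-\omega_3=\pm2\pi\ii$. The entropy of supersymmetric black holes in $AdS_7$ leads to the prediction \cite{HHZ}
\begin{equation}\label{hhz}
\log I_N\approx N^3\alpha,\qquad \alpha=-\frac{\Delta_1^2\Delta_2^2}{24\,\omega_1\omega_2\omega_3}.
\end{equation}
It is supported by anomaly arguments \cite{CKKN,Na} and by the giant graviton expansion \cite{CDMMS}. For the related partition function on $\mathbb R^4\times T^2$, the factor $N^3$ was obtained from S-duality in \cite{KN}, and from a continuum approximation to the sum over self-dual strings in \cite{LN}.

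Recently M.~Bullimore and R.~Mouland \cite{BM} proposed an exact formula for $I_N$, a sum over $N$ nested Young diagrams (see \cite{Ok,SDS} for related proposals). They conjectured its asymptotic expansions, refining \eqref{hhz}, and tested them numerically for $N\le5$. We take their formula as the definition of $I_N$. Our theorems are statements about this series, and its identification with the physical index is their Conjecture~1. To our knowledge, growth of order $N^3$ has not been proved for it before.

In this paper we prove such growth. We restrict the index to the \emph{resonant surfaces}
\begin{equation}\label{surf}
x=p_1p_2^{r+1},\qquad y=p_1^{s+1}p_2,\qquad Q=p_1^{s+1}p_2^{r+1},\qquad r,s\ge1,
\end{equation}
and compute it there in finite terms (Theorem \ref{finite}). For $r$ even and $\gcd(r+1,s+1)=1$ we deduce, as $\omega_3\to0$ along the curves \eqref{curve} below,
\[
I_N\sim I_1^N\,e^{(N^3-N)\alpha}\prod_{1\le i<j\le N}(1-Q^{j-i})
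\]
(Theorem \ref{cardy}). Letting $r,s\to\infty$ afterwards gives \eqref{hhz} for every $N$. Our main result is uniform in $N$. Put
\begin{equation}\label{line}
(p_1,p_2,Q,x,y)=(q,q,q^5,q^4,q^3),\qquad I_N=\sum_{n\ge0}\Omega_N(n)\,q^n .
\end{equation}
The level $n$ plays the role of the energy. Theorem \ref{entropy} says that for large $N$
\[
\max_{n\le J}\ \log|\Omega_N(n)|\ \asymp\ \sqrt{N^3J}\qquad\text{whenever } J\ge N^{3+\epsilon}.
\]
In particular, the index counts more than $e^{N^3}$ states at some level below $N^{3+\epsilon}$.

Here is the plan. Section $\bf 2$ recalls the sums over instantons and over self-dual strings. In section $\bf 3$ we show that on the surfaces \eqref{surf} the string sum terminates and its poles cancel. In section $\bf 4$ we express the index through it. Section $\bf 5$ contains the asymptotics, and section $\bf 6$ the remaining questions. Two identities are proved in the Appendix.

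\section{Instantons, strings, the index}

Put $p=p_1p_2$ and $P=(1-p_1)(1-p_2)$. The star inverts all variables. For a combination of monomials $X$ we write
\[
\PE\Big[\sum n_XX\Big]=\prod(1-X)^{-n_X},\qquad \Theta\Big[\sum n_XX\Big]=\prod\theta(X)^{n_X},
\]
where $\theta(X)=\theta(X;Q)=(X;Q)_\infty(Q/X;Q)_\infty$. For a Young diagram let $K_\lambda=\sum_{(i,j)\in\lambda}p_1^{i-1}p_2^{j-1}$ and $S_\lambda=1-PK_\lambda$. We use the standard character \cite{NY}
\begin{equation}\label{hook}
\begin{aligned}
E(\lambda,\nu)&=\frac{1-S_\lambda S_\nu^*}{P^*}=pK_\lambda+K_\nu^*-PK_\lambda K_\nu^*\\
&=\sum_{(i,j)\in\lambda}p_1^{\,i-\nu^t_j}p_2^{\,\lambda_i-j+1}+\sum_{(i,j)\in\nu}p_1^{\,\lambda^t_j-i+1}p_2^{\,j-\nu_i}.
\end{aligned}
\end{equation}
Nekrasov's partition function \cite{Ne} with adjoint matter is the sum over $N$-tuples of diagrams
\begin{equation}\label{nek}
Z(a)=\sum_Y(x^NQ)^{|Y|}\,\PE\big[(1-x^{-1})T_Y\big],\qquad T_Y=\sum_{i,j=1}^N\frac{a_i}{a_j}E(Y_i,Y_j).
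\end{equation}
The formula of \cite{BM} is
\[
I_N=\PE\Big[\frac{x-p}{P}\,(1+x+\dots+x^{N-1})\Big]\,Z(x,x^2,\dots,x^N).
\]
Only the nested tuples $Y_1\subset\dots\subset Y_N$ contribute to it. Put $\chi=(1-x)(p/x-1)$. For $N=1$ the sum \eqref{nek} equals $Z_1=\PE\big[\frac{Q}{1-Q}(1+\chi/P)\big]$, see \cite{CNO}. Define
\[
Z^{\rm pert}(a)=\PE\Big[\frac\chi P\sum_{i<j}\frac{a_j}{a_i}\Big],\qquad \cZ(a)=\frac{Z^{\rm pert}(a)\,Z(a)}{Z_1^N}.
\]
Summing the geometric progressions one finds $I_N/I_1^N=\cZ(x,\dots,x^N)$.

We need two properties of $Z$. The first is a residue formula of Zamolodchikov's type, known in four dimensions from \cite{Po,SB}.

\begin{lemma}\label{residue}
As functions of $a\in(\BC^\times)^N$, the coefficients of $Z$ in $Q$ have at most simple poles, located at $a_j/a_i=p_1^mp_2^n$ with $m,n\ge1$. The difference
\[
Z(a)-(x^NQ)^{mn}\,\PE\big[(1-x^{-1})T_\square\big]\,Z(a')
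\]
has no pole along this divisor. Here $a'$ is obtained from $a$ by $a_i\mapsto a_ip_1^m$, $a_j\mapsto a_jp_1^{-m}$. The character $T_\square$ is $T_Y$ for the tuple in which $Y_i$ is the rectangle with $m$ rows and $n$ columns, and the other diagrams are empty.
\end{lemma}

The second is the expansion of $\cZ$ in self-dual strings. It was found in \cite{HIKLV}, and it is the trace of the duality formula proved by Fukuda, Ohkubo and Shiraishi \cite{FOS1,FOS2}. For a \emph{chain} of diagrams $\lambda=(\lambda^0,\dots,\lambda^N)$ with $\lambda^0=\lambda^N=\varnothing$, put $k_i=|\lambda^i|$ and
\[
\sE=\sum_{i=1}^NE(\lambda^{i-1},\lambda^i),\qquad \sT=\sum_{i=1}^{N-1}E(\lambda^i,\lambda^i).
\]
Then, as formal series in $Q$ and $a_{i+1}/a_i$,
\begin{equation}\label{dual}
\cZ(a)=\sum_\lambda\ \prod_{i=1}^{N-1}\Big(\frac{xa_{i+1}}{a_i}\Big)^{k_i}\,\Theta\big[\sE/x-\sT\big].
\end{equation}
The Appendix proves the lemma and derives \eqref{dual} from \cite{FOS1,FOS2}.

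\section{Self-dual strings at resonance}

In this section $N\ge2$ and \eqref{surf} holds. The positive constants $c,C$ may depend on $r,s$, but never on $N$. We study the elliptic genera
\[
\varphi_k(p_1,p_2)=\sum_{|\lambda^i|=k_i}\Theta_\lambda,\qquad \Theta_\lambda=\Theta\big[p_1^s\sE-\sT\big].
\]
Put $|k|=\sum k_i$, and define the vectors $n_i=k_i-k_{i-1}$, $\rho_i=\frac{N+1}2-i$, $\mu=n-rs\rho$. Then $|k|=(\rho,n)$, and
\[
d(k):=rs|k|-\tfrac12\|n\|^2=d_*-\tfrac12\|\mu\|^2,\qquad d_*=\frac{r^2s^2(N^3-N)}{24}.
\]
The value $\mu=0$ corresponds to $k^*_i=rs\,i(N-i)/2$.

\subsection{The modular transformation}
Each of $\sE$, $\sT$ consists of $2|k|$ monomials with product $p^{|k|}$, and
\begin{equation}\label{anom}
\sE-\sT=P\sum_i\big(K_{\lambda^i}-K_{\lambda^{i-1}}\big)K_{\lambda^i}^* .
\end{equation}
For $X=p_1^mp_2^n$ put $u=m\omega_1+n\omega_2$, and let $\varpi=(s+1)\omega_1+(r+1)\omega_2$. By \eqref{anom} the sum of $u^2$ over $\sE-\sT$ is $\|n\|^2\omega_1\omega_2$. Therefore, summing with signs over $p_1^s\sE-\sT$,
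\begin{equation}\label{moments}
\sum u=2s|k|\omega_1,\qquad \sum u(u-\varpi)=-2d(k)\,\omega_1\omega_2 .
\end{equation}
Let $\omega=\varpi-2\pi\ii$. Up to a factor independent of $u$,
\[
\theta(e^{-u};e^{-\omega})=e^{u(u-\varpi)/2\omega}\,\theta\big(e^{2\pi\ii u/\omega};e^{-4\pi^2/\omega}\big).
\]
The point $\tilde p_j=e^{2\pi\ii\omega_j/\omega}$ satisfies $\tilde p_1^{\,s+1}\tilde p_2^{\,r+1}=e^{-4\pi^2/\omega}$. So the surface is mapped to itself, and
\begin{equation}\label{modular}
\varphi_k(p_1,p_2)=e^{-d(k)\,\omega_1\omega_2/\omega}\,\varphi_k(\tilde p_1,\tilde p_2).
\end{equation}
As in \cite{LN}, the factor $N^3$ will come from the maximum of the quadratic function $d(k)$. The work is to control $\varphi_k$ near the origin, where the poles of the terms $\Theta_\lambda$ accumulate.

\subsection{Truncation}
Let $\mathcal H=\prod_i\operatorname{Hilb}^{k_i}(\BC^2)$. Its points are collections of ideals $\mathcal I_i\subset\BC[z_1,z_2]$ with quotients $V_i$, where $V_0=V_N=0$. Give $z_1,z_2$ the weights $p_1,p_2$. The fixed points are the chains, and $\sT$ is the cotangent character. Consider the complex
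\begin{gather*}
\Hom(V_i,V_{i-1})\to\Hom(V_i,V_{i-1})^{\oplus2}\oplus V_{i-1}\oplus V_i^*\to\Hom(V_i,V_{i-1}),\\
\xi\mapsto([z_1,\xi],[z_2,\xi],\xi(1),0),\qquad(\xi_1,\xi_2,v,\eta)\mapsto[z_1,\xi_2]-[z_2,\xi_1]+1\otimes\eta .
\end{gather*}
It is exact at both ends, because $V_i$ and $V_{i-1}$ are cyclic modules. Its cohomology is a vector bundle with the character $E(\lambda^{i-1},\lambda^i)/p$. Let $\cF$ be the sum of these bundles, twisted by $p_2^{-r}$. Its character is $\sE/x$.

The vectors $(0,0,z_2^r,0)$ define an invariant section $\sigma$ of $\cF$. The functionals $\eta(z_1^s)$ define a section $\sigma^\vee$ of the dual bundle, which at a fixed point is nonzero only on the weight $p_1^{-s-1}p_2^{-r-1}$. Clearly $\sigma^\vee(\sigma)=0$. From the complex and its dual we read off:
\[
\sigma=0\iff z_2^r\mathcal I_i\subset\mathcal I_{i-1}\ \ \forall i,\qquad \sigma^\vee=0\iff z_1^s\mathcal I_{i-1}\subset\mathcal I_i\ \ \forall i .
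\]
On the common zero locus $\mathcal I_i$ contains $z_1^{si}$ and $z_2^{r(N-i)}$. This locus is therefore compact. At a fixed point outside it $\sE/x$ contains $1$ or $Q^{-1}$, so $\Theta_\lambda=0$.

Let $\ell^i_0\ge\ell^i_1\ge\dots$ be the column lengths of $\lambda^i$. The remaining chains, which we call \emph{admissible}, are those with
\[
e^i_j:=\ell^{i-1}_j+s-\ell^i_j\ge0,\qquad g^i_j:=\ell^i_j-\ell^{i-1}_{j+r}\ge0 .
\]
Their diagrams fit in rectangles $si\times r(N-i)$, so there are at most $e^{CN^2}$ of them.

\subsection{Leading terms}
Call $p_1^mp_2^n$ \emph{small} if $n>0$, or if $n=0$ and $m>0$. For $X\notin Q^{\BZ}$ there is a unique integer $h$ such that both $X_0=XQ^{-h}$ and $Q/X_0$ are small. Then
\begin{equation}\label{reduce}
\theta(X)=(-1)^hQ^{h(h+1)/2}X^{-h}\,\theta(X_0),
\end{equation}
and every factor of $\theta(X_0)$ is $1$ minus a small monomial.

Let $\lambda$ be admissible. We claim that on the monomials of $\sT$ and of $p_1^s\sE$ the integer $h$ depends only on $n$:
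\[
h_n=\Big\lfloor\frac{n-1}{r+1}\Big\rfloor\ \ (n\ge1),\qquad h_n=\Big\lfloor\frac{n}{r+1}\Big\rfloor\ \ (n\le0).
\]
Only multiples $n$ of $r+1$ need a check. By \eqref{hook} and admissibility, these monomials have $m\le s$ if $n\ge r+1$, and $m\ge1$ if $n\le0$. This gives the claim.

Since $\sE=\sT$ at $p_1=1$, the signs and the powers of $Q$ and $p_2$ in \eqref{reduce} cancel. Hence
\begin{equation}\label{lead}
\Theta_\lambda=p_1^{v(\lambda)}\prod\theta(X_0)^{\pm1},\qquad v(\lambda)=-\sum_{\sE-\sT}mh_n-s\sum_{\sE}h_n .
\end{equation}
The difference $\gamma_n=h_{n+1}-h_n$ equals $1$ for $n\in(r+1)\BZ_{>0}$ and for $n\in-1-(r+1)\BZ_{\ge0}$, and vanishes otherwise. For $j\ge0$ the sum $h_{j+1}+h_{-j}$ is $0$ if $r+1$ divides $j$, and $-1$ otherwise. So \eqref{hook} and \eqref{anom} give
\begin{align*}
v(\lambda)&=\sum_i\sum_{j,j'}\gamma_{j-j'}\big(\ell^{i-1}_j-\ell^i_j\big)\ell^i_{j'}+s\sum_i\sum_{r+1\,\nmid\,j}\ell^i_j\\
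&=\sum_{i=1}^N\ \sum_{j'-j\,\in\,1+(r+1)\BZ_{\ge0}}e^i_j\,g^i_{j'}\ \ge\ 0 .
\end{align*}
To check the second equality, open the brackets and shift $i$ in the terms containing only $\ell^{i-1}$.

Next we count the chains with small $v$. Call $(i,j)$ a \emph{defect} if $e^i_jg^i_{j+1}>0$. There are at most $v(\lambda)$ defects. For a given $i$, cut the sequence $j=0,1,\dots$ after each defect. Note that $e^i_j+g^i_j\ge s$, and that this sum depends only on $\lambda^{i-1}$. So each piece contains an index $j_0$ with $e^i_j=0$ before it and $g^i_j=0$ after it. Given $\lambda^{i-1}$, a finite piece is determined by its ends, by $j_0$ and by $e^i_{j_0}$. The infinite piece is then determined by $k_i$. Thus for each $k$ and each integer $V\ge0$
\begin{equation}\label{count}
\#\{\lambda:\ v(\lambda)\le V\}\le(CN^4)^V .
\end{equation}
In particular, at most one chain has $v=0$. For even $r$ and $k=k^*$ there is one: take $\ell^i_j=si$ for $j<r(N-i)/2$, and $\ell^i_j=0$ otherwise.

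\subsection{Cancellation of poles}
Assume now that $\gcd(r+1,s+1)=1$. We use K.~Liu's argument for the rigidity of elliptic genera \cite{Liu}. Let $\psi_k(z;Q)$ be the sum of $\Theta[p_1^s\sE-\sT]$ at $p_1=z^{r+1}$, $p_2=z^{-s-1}$, with $Q$ an independent variable.

This one-dimensional torus has isolated fixed points on $\mathcal H$. It preserves both $\sigma$ and $\sigma^\vee$, and the character of $\cF$ restricts to $p_1^s\sE$. Consider the two-periodic Koszul complex $\Lambda^\bullet\cF$ with the differential $\sigma\wedge{}+\iota_{\sigma^\vee}$ (cf.~\cite{PV}). It is exact wherever $\sigma\ne0$ or $\sigma^\vee\ne0$, that is, outside a compact set. By localization \cite{Th}, each coefficient of $\psi_k$ in $Q$ is the Euler characteristic of this complex, twisted by a virtual bundle. So it is a Laurent polynomial in $z$.

Near a root of unity, the coefficients of the polar part of $\psi_k$ are holomorphic in $|Q|<1$. We have just shown that their Taylor series vanish. Hence $\psi_k$ has no poles on $|z|=1$.

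Any other pole would be a torsion point of the curve $\BC^\times/Q^{\BZ}$, and $SL_2(\BZ)$ moves such a point to the unit circle. By \eqref{moments}, all terms of $\psi_k$ transform under $SL_2(\BZ)$ with the same nonvanishing factor. So $\psi_k$ is holomorphic for all $z\in\BC^\times$. Again by \eqref{moments}, it is a theta function of degree $2(r+1)(s+1)d(k)$. In particular it vanishes if $d(k)<0$.

Choose integers $m_1,m_2$ with $m_1(s+1)+m_2(r+1)=1$. Every point of the surface has the form $(p_1,p_2)=(z^{r+1}Q^{m_1},z^{-s-1}Q^{m_2})$. By \eqref{moments} and the quasiperiodicity of $\theta$, the functions $\varphi_k$ and $\psi_k$ differ by a signed monomial. Thus $\varphi_k$ is holomorphic for $p_1p_2\ne0$, $|Q|<1$.

By \eqref{lead}, $\Theta_\lambda$ is bounded as $p_2\to0$ for generic $p_1$. For generic $p_2$, the order of $\theta(p_1^mp_2^n)$ at $p_1=0$ is a function $o(m)$. It satisfies $o(m+s)=o(1-m)$, because $\theta(Q/X)=\theta(X)$. Now $\sE=\sT$ at $p_2=1$, and $\sT$ is invariant under $X\mapsto p/X$. So $\Theta_\lambda$ is bounded as $p_1\to0$ too. The Laurent series of $\varphi_k$ is therefore a power series. By \eqref{lead} it has integer coefficients, and its constant term is the number of chains with $v=0$.

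\subsection{Estimates}
The product \eqref{lead} contains at most $CN^3$ theta functions. Their factors $1-p_1^mp_2^n$ have $m\ge-C_1N/2$ for some constant $C_1\ge1$. Each theta function has at most two factors with a given $n\ge1$, and at most one with $n=0$.

A given factor $1-p_1^m$ occurs at most $CN^2$ times. Indeed, it determines, up to sign, the number $(r+1)m'-(s+1)n'$ for the argument $p_1^{m'}p_2^{n'}$ of the theta function. In either sum of \eqref{hook} this number is strictly monotone along a row, and a chain has at most $CN^2$ rows.

Consider the torus $|p_2|=e^{-\delta}$, $|p_1|=e^{-\eta}$, with $\eta=\delta/C_1N$. On it the monomials with $n\ge1$ have modulus at most $e^{-\delta n/2}$. Hence
\[
\big|\log\big(\Theta_\lambda/p_1^{v(\lambda)}\big)\big|\le CN^3L(\delta/2)+CN^2L(\eta),\qquad L(u)=-\sum_{j\ge1}\log(1-e^{-uj}).
\]
We have $L(u)\le C/u$ for all $u>0$, and $L(u)\le Ce^{-u}$ for $u\ge1$. Sum over the chains, using the bound $e^{CN^2}$ for their number in general, and \eqref{count} when $\eta\ge C\log N$. With the maximum principle this proves:

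\begin{proposition}\label{phi}
Let $\gcd(r+1,s+1)=1$. Then $\varphi_k$ is holomorphic in the unit bidisc, and vanishes unless $\|\mu\|\le rs\|\rho\|$. Its constant term is $0$ or $1$, and $\varphi_{k^*}(0,0)=1$ if $r$ is even. For $|p_1|,|p_2|\le e^{-\delta}$,
\begin{align}
\log|\varphi_k|&\le C(N^2+N^3/\delta)&&\text{for all }\delta>0,\label{crude}\\
|\varphi_k-\varphi_k(0,0)|&\le e^{-c\delta/N}&&\text{for }\delta\ge CN\log N.\label{fine}
\end{align}
\end{proposition}

\section{Solving for the index at resonance}

One cannot simply substitute \eqref{surf} into \eqref{dual}. At $x=x_0:=p_1p_2^{r+1}$ the point $a_i=x^i$ lies on the poles of Lemma \ref{residue}, while their residues vanish. The specializations of $a$ and of $x$ do not commute. We show that the discrepancy is a sum over the Weyl group, in analogy with O.~Chalykh's formula for Macdonald polynomials \cite{Ch}.

\subsection{Exchanging the limits}
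In this subsection and the next, $Q$ is a formal variable, and we argue for each of its powers separately. For $w\in S_N$ put
\begin{gather*}
a_{w,i}=p_1^{w(i)}p_2^{(r+1)i},\qquad A_w=\sum_ia_{w,i},\qquad [w]=\sum_ii\,(i-w(i)),\\
T_w=\frac{A_{\rm id}A_{\rm id}^*-A_wA_w^*}{P^*},\qquad \kappa_w=(x_0^NQ)^{(r+1)[w]}\,\PE\big[(1-x_0^{-1})T_w\big].
\end{gather*}
We check in \S\ref{coef} that the last bracket is a Laurent polynomial without constant term. Let $F_w(\beta,\delta)$ be $\kappa_wZ(a)$ at $a_i=e^{\beta_i}a_{w,i}$, $x=e^\delta x_0$. By Lemma \ref{residue}, its poles near the origin are simple. They lie at $\beta_i=\beta_j$ with $i<j$ and $w(i)<w(j)$.

Fix such a pair, and let $w'=w\circ(ij)$. The rectangle $R$ of the lemma has $m=w(j)-w(i)$ and $n=(r+1)(j-i)$. Thus $mn=(r+1)([w']-[w])$, and $T_\square=T_{w'}-T_w$ at the origin. Explicitly,
\begin{equation}\label{rect}
T_\square=E(R,R)+\sum_{l\ne i}\Big(\frac{a_l}{a_i}K_R^*+p\,\frac{a_i}{a_l}K_R\Big).
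\end{equation}
Call $l$ \emph{inner} if $i<l<j$ and $w(i)<w(l)<w(j)$. The monomials of $(1-x^{-1})T_\square$ which equal $1$ at the origin are
\[
e^{\beta_i-\beta_j}-e^{\beta_j-\beta_i-\delta}+(1-e^{-\delta})\sum_{l\text{ inner}}\big(e^{\beta_l-\beta_i}+e^{\beta_i-\beta_l}\big).
\]
The other monomials account for $\kappa_{w'}/\kappa_w$. So, up to a holomorphic factor equal to $1$ at the origin,
\begin{equation}\label{res}
\operatorname*{Res}_{\beta_j=\beta_i}F_w=\delta\prod_{l\text{ inner}}\Big(1-\frac{\delta^2}{(\beta_l-\beta_i)^2}\Big)\,F_{w'} .
\end{equation}

Expand $F_w$ in components homogeneous in $(\beta,\delta)$. None of them has negative degree. Indeed, by \eqref{res} and descending induction on the number of inversions, such a component has no poles, so it is zero. The components $\bar F_w$ of degree zero then satisfy \eqref{res} exactly. Put
\[
\pi_w=\prod_{i<j,\ w(i)>w(j)}\Big(1-\frac{\delta}{\beta_j-\beta_i}\Big).
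\]
On $\beta_i=\beta_j$, the factors of $\pi_w$ and $\pi_{w'}$ involving an index $l\ne i,j$ agree, unless $l$ is inner. In that case $\pi_{w'}$ has the extra factor $1-\delta^2/(\beta_l-\beta_i)^2$. Therefore the residues of $\pi_w\bar F_w$ and $\pi_{w'}\bar F_{w'}$ cancel, and $\sum_w\pi_w\bar F_w$ is a constant.

We evaluate this constant twice. On the line $\beta_i=i\delta$ we have $\pi_w=0$ for $w\ne{\rm id}$, since such a $w$ has a descent. At $\delta=0$ we have $\pi_w=1$, and $F_w(\beta,0)$ is regular by \eqref{res}. So $Z(x,\dots,x^N)$ is regular at $x=x_0$, and
\begin{equation}\label{weyl0}
Z(x,\dots,x^N)\big|_{x=x_0}=\sum_{w\in S_N}\kappa_w\,Z|_{x=x_0}(a_w).
\end{equation}

\subsection{The coefficients}\label{coef}
From now on $x=x_0$. Put
\[
D=\sum_{i<j}\Big(\frac{a_{{\rm id},j}}{a_{{\rm id},i}}-\frac{a_{w,j}}{a_{w,i}}\Big),\qquad B=\frac{(1-x)D}P .
\]
Then $T_w=(D+D^*)/P^*$, whence
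\[
(1-x^{-1})T_w+\chi D/P=B^*-B .
\]
Here $\chi D/P$ is a Laurent polynomial with only positive powers of $p_2$. Further, $B=B_0+G/(1-p_2)$, where $B_0$ is a Laurent polynomial and
\[
G=D|_{p_2=1}=\sum_{i<j,\ w(i)>w(j)}\big(p_1^{w(i)-w(j)}-p_1^{w(j)-w(i)}\big).
\]
So $B^*-B=B_0^*-B_0-G$ is a Laurent polynomial without constant term, and the same holds for $(1-x^{-1})T_w$.

Since $\PE[X-X^{-1}]=-X^{-1}$, the expression $\PE[B^*-B]$ is a signed monomial. The number $B_0(1,1)=-2(r+1)[w]$ is even, so the sign is $\sgn w$. The logarithm of the monomial is the part of $B$ of degree one in $\log p_1,\log p_2$. From
\[
D=[w]\log p_1\,\big(2+N(r+1)\log p_2\big)+\text{terms of degree}\ge3
\]
we find that this part is $-[w]\,(N(r+1)+r)\log x$. Multiplying \eqref{weyl0} by $Z^{\rm pert}(a_{\rm id})/Z_1^N$ we obtain
\begin{equation}\label{weyl}
\frac{I_N}{I_1^N}\Big|_{x=x_0}=\sum_{w\in S_N}\sgn(w)\,\big(Q^{r+1}x^{-r}\big)^{[w]}\,\cZ|_{x=x_0}(a_w).
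\end{equation}

\subsection{The second resonance}
It remains to specialize $Q=yp_2^r$. Let $\BK=\mathbb Q(p_1)$ and $b_i=a_{i+1}/xa_i$. We claim that
\begin{equation}\label{ring}
\cZ|_{x=x_0}\in\BK[b_1,\dots,b_{N-1}][[p_2,y]].
\end{equation}
This is clear for $Z^{\rm pert}$ and $Z_1^{-1}$, so consider $Z$.

First we bound the order in $p_2$, for generic $b$. The monomials of $T_Y$ come in pairs $X$, $p/X$. If $X$ has order $n$, then $x\PE[(1-x^{-1})(X+p/X)]$ has order
\[
f(n)=-\max\big(0,\ r+\tfrac12-|n-\tfrac12|\big).
\]
The total order depends only on $T_Y$ at $p_1=1$, where the terms $PKK^*$ drop out. So each box of $Y$ contributes $\sum_{j=1}^Nf(n-(r+1)j)$ for some $n$. The same sum over all $j\in\BZ$ equals $-r$. Hence the coefficient of $Q^M$ in $Z$ has order at least $-rM$.

Next, for $n\ge r+1$ the character \eqref{rect} contains $x_0$ on the polar divisor, so the residue in Lemma \ref{residue} vanishes. The remaining denominators involving $b$ have the form $1-p_1^mp_2^n\,b_i\cdots b_{j-1}$ with $n>0$. Their expansions in $b$ and in $p_2$ coincide. This proves \eqref{ring}.

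By \eqref{ring} we may put $y=p_1^{s+1}p_2$ in \eqref{weyl}. This defines the restriction of $I_N$ to the surface \eqref{surf}. If $I_N$ is a power series in the five fugacities, as an index must be, it is the ordinary substitution.

By \eqref{dual}, the coefficient of $b^k$ in \eqref{ring} is $x^{2|k|}\sum_\lambda\Theta[\sE/x-\sT]$. After clearing denominators this is an identity in $\BK[[p_2,y]]$. The denominators survive the substitution, since $\sT$ contains no power of $p_1^{s+1}p_2^{r+1}$. Using $\theta(X)=-X\theta(QX)$, the coefficient becomes $p^{|k|}\varphi_k$. Consequently
\[
\cZ(a_w)=\sum_kp^{|k|}\varphi_k\prod_ip_1^{\,n_i(i-w(i))},\qquad Q^{r+1}x^{-r}=Qp_1^{rs},
\]
and the sum over $w$ in \eqref{weyl} is a Vandermonde determinant in the variables $(Qp_1^{rs})^ip_1^{n_i}$.

The monomial multiplying $\varphi_k$ in the term $w$ contains $p_1$ to the power $(s+1)[w]+rs\|\rho\|^2+\sum_i\rho_{w(i)}\mu_i$. This is nonnegative if $\|\mu\|\le rs\|\rho\|$. Evaluating $I_1$ from the formula for $Z_1$, we arrive at:

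\begin{theorem}\label{finite}
On the surface \eqref{surf} the index is given by the finite sum
\begin{gather*}
I_N=I_1^N\sum_k(p_1p_2)^{|k|}\,\varphi_k(p_1,p_2)\prod_{i<j}\big(1-Q^{j-i}p_1^{\,\mu_j-\mu_i}\big),\\
I_1=\frac1{(Q;Q)_\infty}\prod_{i=1}^s\prod_{j=1}^r(p_1^ip_2^j;Q)_\infty .
\end{gather*}
If $\gcd(r+1,s+1)=1$, it is a power series in $p_1,p_2$ with integer coefficients, convergent in the unit bidisc.
\end{theorem}

{\bf Remark.} For $N=2$ and $r=s=1$ the theorem gives $I_2/I_1^2=1+p_1p_2-Q(p_1+p_2)$. Through degree nine this agrees with the index generated by the first two Kaluza--Klein multiplets of supergravity \cite{BBMR}.

\section{Cardy limit and large $N$ asymptotics}

Let $r$ be even and $\gcd(r+1,s+1)=1$. Fix $t_1,t_2>0$ with $(s+1)t_1+(r+1)t_2=1$; the constants may now depend on them too. Consider the curve
\begin{equation}\label{curve}
\omega_{1,2}=t_{1,2}\,(\omega+2\pi\ii),\quad\omega_3=\omega,\quad\Delta_1=\omega-s\omega_1,\quad\Delta_2=\omega-r\omega_2 .
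\end{equation}
It lies on \eqref{surf}, and $\Delta_1+\Delta_2-\omega_1-\omega_2-\omega_3=-2\pi\ii$. For $\Re\omega>0$ all five fugacities are inside the unit disc. Put
\[
\cB=\exp\Big(-d_*\frac{\omega_1\omega_2}{\omega}-|k^*|(\omega_1+\omega_2)\Big),\qquad D_\mu=\prod_{i<j}\big(1-Q^{j-i}p_1^{\,\mu_j-\mu_i}\big).
\]
Theorem \ref{finite} and \eqref{modular} give
\begin{equation}\label{gauss}
H:=\frac{I_N}{I_1^N\cB}=\sum_\mu e^{\omega_1\omega_2\|\mu\|^2/2\omega}\,p^{(\rho,\mu)}D_\mu\,\varphi_k(\tilde p_1,\tilde p_2).
\end{equation}
Here $\mu\in\BZ^N$ and $|\tilde p_j|=e^{-4\pi^2t_j\Re(1/\omega)}$. For $|\omega|\le1$ we have $\Re(\omega_1\omega_2/\omega)\le-c\Re(1/\omega)$.

\subsection{The Cardy formula}
Let $\omega$ be real, with $0<\omega\le c/(N\log N)$. At most $N\|\mu\|_1$ factors of $D_\mu$ differ from those of $D_0$, and each factor of $D_0$ is at least $\omega/2$. Hence
\[
|p^{(\rho,\mu)}D_\mu/D_0|\le(C/\omega)^{N\|\mu\|_1}\le(C/\omega)^{N\|\mu\|^2}.
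\]
By \eqref{fine}, the terms $\mu\ne0$ of \eqref{gauss} add up to $O(e^{-c/\omega})D_0$. The term $\mu=0$ is $(1+O(e^{-c/N\omega}))D_0$. Finally, expanding in $\omega$,
\[
(N^3-N)\alpha=-d_*\frac{\omega_1\omega_2}\omega+|k^*|(2\pi\ii-\omega_1-\omega_2)+O(N^3\omega).
\]
Since $|k^*|$ is an integer, we have proved:

\begin{theorem}\label{cardy}
On the curve \eqref{curve}, uniformly for $N\ge2$ and $0<\omega\le c/(N\log N)$,
\[
I_N=I_1^N\,\cB\prod_{i<j}(1-Q^{j-i})\,\big(1+O(e^{-c/N\omega})\big),\qquad \cB=e^{(N^3-N)\alpha+O(N^3\omega)}.
\]
\end{theorem}

\subsection{The black hole entropy function}
The product for $I_1$ gives, with $B_2$ the Bernoulli polynomial,
\[
\lim_{\omega\to0}\omega\log|I_1|=\frac{\pi^2}6-\pi^2\sum_{i=1}^s\sum_{j=1}^rB_2(it_1+jt_2).
\]
Now let $r,s\to\infty$ with $(s+1)t_1=\xi\in(0,1)$ fixed. Then $\omega_1,\omega_2\to0$, while $\Delta_1\to-2\pi\ii\xi$ and $\Delta_2\to-2\pi\ii(1-\xi)$. After multiplication by $\omega_1\omega_2=-4\pi^2t_1t_2$, the last display tends to
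\[
4\pi^4\int_0^\xi\!\int_0^{1-\xi}B_2(u+v)\,dv\,du=-\frac{2\pi^4}3\,\xi^2(1-\xi)^2=-\frac{\Delta_1^2\Delta_2^2}{24}.
\]
So the factor $I_1^N$ completes $N^3-N$ to $N^3$:

\begin{corollary}
For every $N$ and every $\xi\in(0,1)$, with $r$ even and $\gcd(r+1,s+1)=1$,
\[
\lim_{r,s\to\infty}\ \lim_{\omega\to0}\ \omega_1\omega_2\omega_3\log|I_N|=-\frac{N^3}{24}\Delta_1^2\Delta_2^2 .
\]
\end{corollary}

\subsection{Growth of the coefficients}
Theorem \ref{cardy} requires $1/\omega\ge CN\log N$, which corresponds to levels above $N^5$. We now carry the lower bound down to $1/\omega=N^\epsilon$. Take $r=2$, $s=1$, $t_1=t_2=1/5$. This is the specialization \eqref{line}, with $q=e^{-(\omega+2\pi\ii)/5}$.

Put $z=1/\omega$ and assume $\Re z\ge1$. Then $|p^{(\rho,\mu)}D_\mu|\le2^{N^2}e^{CN\|\mu\|_1}$. Summing the Gaussian in \eqref{gauss} over each coordinate of $\mu$, and using \eqref{crude}, we get
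\[
\log|H(z)|\le C(N^2+N^3/\Re z).
\]
Fix $\epsilon\in(0,1)$. The map $\zeta=(z-1)^{1+\epsilon}$ identifies a sector of opening less than $\pi$ with the right half-plane. In this sector $1/\Re z\le C_\epsilon\Re(1/z)$. So, for large $C_\epsilon$, the function
\[
U(z)=C_\epsilon\big(N^2+N^3\Re(1/z)\big)-\log|H(z)|
\]
is nonnegative and superharmonic there. Choose $z_0=CN\log N$ so that Theorem \ref{cardy} applies for real $z\ge z_0/4$. It gives $U(z_0)\le C_\epsilon N^2\log N$.

Let $N^\epsilon\le W\le z_0/4$, and let $\zeta_1,\zeta_0$ be the images of $W,z_0$. The function
\[
V(\zeta)=\int_1^2\log\Big|\frac{\zeta+t\zeta_1}{\zeta-t\zeta_1}\Big|\,dt
\]
is continuous and bounded by an absolute constant. It is harmonic outside $[\zeta_1,2\zeta_1]$, and vanishes on the imaginary axis and at infinity. Also $V(\zeta_0)\ge\zeta_1/\zeta_0$. The image of $[W,2W]$ contains $[\zeta_1,2\zeta_1]$, so the minimum principle gives $U\ge cV\min_{[W,2W]}U$. Evaluating at $z_0$,
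\[
\min_{[W,2W]}U\le C_\epsilon N^2\log N\,(z_0/W)^{1+\epsilon}\le C_\epsilon N^{3-\epsilon^2}\log^3N .
\]
Thus for large $N$ we have $\log|H(z)|\ge-N^3$ at some $z\in[W,2W]$. For real $z\ge1$,
\[
\log|\cB|=\frac{2\pi^2}{75}(N^3-N)z+O(N^3),\qquad\log|I_1|=O(z),
\]
and $2\pi^2/75>1/4$. So for $N\ge N_0(\epsilon)$ and every $W\ge N^\epsilon$,
\begin{equation}\label{large}
|I_N|\ge e^{N^3z/4}\quad\text{for some }z\in[W,2W].
\end{equation}
For $W\ge z_0/4$ this follows directly from Theorem \ref{cardy}.

In the other direction, Theorem \ref{finite} and \eqref{crude} give $\log|I_N|\le CN^3/\delta$ on the circle $|q|=e^{-\delta}$, for $\delta\le1$. By Cauchy's inequality,
\begin{equation}\label{upper}
\log|\Omega_N(n)|\le CN^3/\delta+n\delta .
\end{equation}
The point in \eqref{large} has $|q|=e^{-1/5z}$. By \eqref{upper} with $\delta=1/10z$, the terms with $n>C_2N^3W^2$ contribute at most $1$ there, for a suitable absolute constant $C_2$.

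Given $J\ge N^{3+\epsilon}$, apply \eqref{large} with $\epsilon/3$ in place of $\epsilon$ and $W=\sqrt{J/C_2N^3}$. Some $n\le J$ then has $|\Omega_N(n)|\ge(e^{N^3W/4}-1)/(J+1)$. Together with \eqref{upper} for $\delta=\sqrt{N^3/J}$, this proves our main result:

\begin{theorem}\label{entropy}
There are absolute constants $c,C>0$ with the following property. For every $\epsilon>0$, all $N\ge N_0(\epsilon)$ and all $J\ge N^{3+\epsilon}$, the coefficients of the index \eqref{line} satisfy
\[
c\sqrt{N^3J}\ \le\ \max_{n\le J}\ \log|\Omega_N(n)|\ \le\ C\sqrt{N^3J}.
\]
\end{theorem}

For comparison, the same maximum for the index $I_1^N$ of $N$ free tensor multiplets is $O(\sqrt{NJ})$.

\section{Conclusions and open questions}

We computed the M5-brane index on the resonant surfaces, and found the $N^3$ law both in its values and in its coefficients.

We have not proved Conjectures 5 and 6 of \cite{BM}. They concern generic directions, in which $\omega_1,\omega_2,\omega_3$ are comparable, whereas in our limit $\omega_3$ goes to zero first. In the generic regime \eqref{hhz} predicts an entropy of order $(NJ)^{3/4}$ for the fully refined index. At $J=N^{3+o(1)}$ this is $N^{3+o(1)}$, as in Theorem \ref{entropy}, but it is larger for larger $J$. Estimates uniform in $r$ and $s$ would be a step towards it.

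It would also be interesting to remove the $\epsilon$ from Theorem \ref{entropy}, and to find the exact constant. Finally, the formula of Theorem \ref{finite} has the shape of a sum over a root lattice with a Weyl denominator, which suggests a version for the $(2,0)$ theories of types $D$ and $E$.

\section{Appendix. Proofs of the residue formula and of the duality}

\subsection{Proof of Lemma \ref{residue}}
Put $a_1=1$ and $a_2=e^\ve p_1^mp_2^n$. Here $m,n$ are any integers, and after exchanging the labels we may assume they are not both negative. Keep $a_3,\dots,a_N$ generic and $Y_3,\dots,Y_N$ fixed. We have
\[
T_Y=\frac{AA^*-SS^*}{P^*},\qquad A=\sum a_i,\qquad S=\sum a_iS_{Y_i}.
\]

Identify a subset of $\BZ^2$ with the sum of its monomials. Then $U_1=S_{Y_1}/P$ and $U_2=p_1^mp_2^nS_{Y_2}/P$ are upward closed sets. For two such sets let $\langle U,U'\rangle$ be the constant term of $(PU)\,U'^*$. The polynomial $PU$ has the coefficients $+1,-1,\dots,+1$ at the successive corners of $U$. The corners outside $U'$ form runs which begin and end with $+1$, one run for each edge-connected component of $U\setminus U'$. So
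\begin{equation}\label{euler}
\langle U,U'\rangle=1-\#\{\text{components of }U\setminus U'\}.
\end{equation}

Group the pairs $(Y_1,Y_2)$ according to $U_\cap=U_1\cap U_2$ and $U_\cup=U_1\cup U_2$. Each component of $U_\cup\setminus U_\cap$ lies wholly in $U_1$ or wholly in $U_2$. The assignment of the infinite components is fixed by $m,n$. The finite components $\Gamma$ can be assigned freely, and this does not change $|Y|$. Let $U_1^0,U_2^0$ be the two sets with the finite components removed. Then
\[
a_1S_{Y_1}+a_2S_{Y_2}=P\Big(U^0_1+e^\ve U^0_2+\sum_\Gamma z_\Gamma\,\Gamma\Big),\qquad z_\Gamma\in\{1,e^\ve\}.
\]
Treat the $z_\Gamma$ as independent variables, and denote the resulting character by $T(z)$. Writing $\Gamma=(U_\cap\cup\Gamma)-U_\cap$, we get from \eqref{euler}
\[
\langle U_i^0,\Gamma\rangle=0,\qquad\langle\Gamma,U_i^0\rangle=-1,\qquad\langle\Gamma,\Gamma'\rangle=\delta_{\Gamma\Gamma'}.
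\]
The number of infinite components is the same as for $Y_1=Y_2=\varnothing$, with one exception. For $m,n\ge1$ there may be two of them instead of one, both in $U_1$. Call such a group \emph{split}. So the monomials of $T(z)$ which equal $1$ at $z=1$, $\ve=0$ are
\[
\sum_\Gamma\big(z_\Gamma(1+e^{-\ve})-1\big),\quad\text{together with $e^{-\ve}$ if the group is split.}
\]

Remove these monomials from $(1-x^{-1})T(z)$, and let $G(z,\ve)$ be $\PE$ of the rest. It is holomorphic near $z=1$, $\ve=0$. The sum over the group is obtained by applying to $G$, in each variable $z_\Gamma$, the divided difference
\[
f\ \mapsto\ \frac{f(1)}{1-e^{-\ve}}+\frac{f(e^\ve)}{1-e^\ve},
\]
and then dividing by $1-e^{-\ve}$ if the group is split. The divided differences are regular at $\ve=0$, and their value there depends only on $G(z,0)$. Thus only the split groups produce a pole, and it is simple.

In a split group, move one infinite component from $U_1$ to $U_2$, so that the two quadrants get the corners $(m,0)$ and $(0,n)$. This is a bijection onto the groups for $a'$, and it lowers $|Y|$ by $mn$. At $\ve=0$ it preserves $S$ for all $z$, so $T(z)=T_\square+T'(z)$. The monomial $e^{-\ve}$ belongs to $T_\square$ by \eqref{rect}. The formula for the residue follows. \qed

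\subsection{Derivation of \eqref{dual}}
We use the operators of \cite[\S2]{FOS2}, with $(q,t)=(p_2,p_1^{-1})$, $u_i=a_i$ and $v_i=p^{1/2}a_i/x$. The crossing operator $\Phi_{\lambda\nu}$, denoted there by $\Phi^{\rm cr}$, is a multiple of a normally ordered exponential of a free boson. It gives two operators. The first is
\[
\mathcal T^V=\sum_\lambda\Phi_{\lambda^0\lambda^1}\otimes\dots\otimes\Phi_{\lambda^{N-1}\lambda^N},
\]
acting on the $N$-th tensor power of the Fock space. The second, $\mathcal T^H$, has the matrix elements $\langle0|\prod_i\Phi_{Y_iY_i'}|0\rangle$ between $N$-tuples of diagrams.

The duality formula of \cite{FOS1}, recalled in \cite[\S2]{FOS2}, states the following. Divide each operator by its vacuum matrix element. Then $\mathcal T^H$ is, up to the signs $(-1)^{|Y|+|Y'|}$, the matrix of $\mathcal T^V$ in the bases of generalized Macdonald functions attached to $u$ and $v$. These bases are homogeneous and depend only on the ratios of the parameters. In our case they coincide, so the two normalized operators have the same trace against $Q^{\deg}$.

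We compute both traces from the operator products listed in \cite[\S2]{FOS2}. Let $M(Q)$ be the right side of \eqref{dual}. The vacuum element of $\mathcal T^V$ is $M(0)$. The contraction of $\Phi_{\lambda\nu}$ with itself has the character
\[
\mathsf C=\chi/P+E(\lambda,\lambda)+E(\nu,\nu)^*-E(\lambda,\nu)/x-\big(E(\lambda,\nu)/x\big)^* .
\]
The trace of $Q^{\deg}\Phi_{\lambda\nu}$ is its vacuum element times $\PE\big[\frac{Q}{1-Q}(1+\mathsf C)\big]$. This completes the linear factors in $M(0)$ to theta functions. So the trace of $Q^{\deg}\mathcal T^V$ is $Z_1^NM(Q)$.

The vacuum element of $\Phi_{Y_iY_i}$ is $x^{|Y_i|}\PE[(1-x^{-1})E(Y_i,Y_i)]$. Its contraction with $\Phi_{Y_jY_j}$, $i<j$, is $\PE\big[(a_j/a_i)\chi S_{Y_j}S_{Y_i}^*/P\big]$. So the vacuum element of $\mathcal T^H$ is $Z^{\rm pert}$, and its normalized trace is \eqref{nek}. Therefore $Z=Z_1^NM(Q)/M(0)$.

Finally, insert the Macdonald basis between the factors of $Z^{\rm pert}=\langle0|\prod_i\Phi_{\varnothing\varnothing}|0\rangle$, and apply the case $N=1$ of the duality formula to each factor. This gives $Z^{\rm pert}=M(0)$, and \eqref{dual} follows. \qed

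\begin{thebibliography}{99}

\bibitem{BBMR} J.~Bhattacharya, S.~Bhattacharyya, S.~Minwalla, S.~Raju, \emph{Indices for superconformal field theories in 3, 5 and 6 dimensions}, JHEP {\bf 02} (2008) 064.

\bibitem{BM} M.~Bullimore, R.~Mouland, \emph{The exact M5-brane superconformal index}, arXiv:2612.04211; \emph{The exact M5-brane index I: instanton formula}, arXiv:2612.04212.

\bibitem{CNO} E.~Carlsson, N.~Nekrasov, A.~Okounkov, \emph{Five dimensional gauge theories and vertex operators}, Moscow Math. J. {\bf 14} (2014) 39--61.

\bibitem{Ch} O.~Chalykh, \emph{Macdonald polynomials and algebraic integrability}, Adv. Math. {\bf 166} (2002) 193--259.

\bibitem{CDMMS} H.-Y.~Chen, N.~Dorey, S.~Moriyama, R.~Mouland, C.~Sanli, \emph{An M2/M5 duality from the giant graviton expansion}, arXiv:2601.17114.

\bibitem{CKKN} S.~Choi, J.~Kim, S.~Kim, J.~Nahmgoong, \emph{Large AdS black holes from QFT}, arXiv:1810.12067.

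\bibitem{FOS1} M.~Fukuda, Y.~Ohkubo, J.~Shiraishi, \emph{Generalized Macdonald functions on Fock tensor spaces and duality formula for changing preferred direction}, Commun. Math. Phys. {\bf 380} (2020) 1--70, arXiv:1903.05905.

\bibitem{FOS2} M.~Fukuda, Y.~Ohkubo, J.~Shiraishi, \emph{Non-stationary Ruijsenaars functions for $\kappa=t^{-1/N}$ and intertwining operators of Ding--Iohara--Miki algebra}, SIGMA {\bf 16} (2020) 116, arXiv:2002.00243.

\bibitem{HIKLV} B.~Haghighat, A.~Iqbal, C.~Koz\c{c}az, G.~Lockhart, C.~Vafa, \emph{M-strings}, Commun. Math. Phys. {\bf 334} (2015) 779--842.

\bibitem{HHZ} S.~M.~Hosseini, K.~Hristov, A.~Zaffaroni, \emph{A note on the entropy of rotating BPS $AdS_7\times S^4$ black holes}, JHEP {\bf 05} (2018) 121.

\bibitem{KN} S.~Kim, J.~Nahmgoong, \emph{Asymptotic M5-brane entropy from S-duality}, arXiv:1702.04058.

\bibitem{KT} I.~Klebanov, A.~Tseytlin, \emph{Entropy of near-extremal black $p$-branes}, Nucl. Phys. B {\bf 475} (1996) 164--178.

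\bibitem{LN} K.~Lee, J.~Nahmgoong, \emph{Cardy limits of 6d superconformal theories}, arXiv:2006.10294.

\bibitem{Liu} K.~Liu, \emph{On elliptic genera and theta-functions}, Topology {\bf 35} (1996) 617--640.

\bibitem{Na} J.~Nahmgoong, \emph{6d superconformal Cardy formulas}, JHEP {\bf 02} (2021) 092.

\bibitem{NY} H.~Nakajima, K.~Yoshioka, \emph{Instanton counting on blowup. I}, Invent. Math. {\bf 162} (2005) 313--355.

\bibitem{Ne} N.~Nekrasov, \emph{Seiberg--Witten prepotential from instanton counting}, Adv. Theor. Math. Phys. {\bf 7} (2003) 831--864.

\bibitem{Ok} T.~Okazaki, \emph{The 6d $(2,0)$ index from M2-branes}, arXiv:2612.01663.

\bibitem{Po} R.~Poghossian, \emph{Recursion relations in CFT and $\mathcal N=2$ SYM theory}, arXiv:0909.3412.

\bibitem{PV} A.~Polishchuk, A.~Vaintrob, \emph{Algebraic construction of Witten's top Chern class}, Contemp. Math. {\bf 276} (2001) 229--249.

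\bibitem{SDS} \emph{Six-dimensional superconformal indices from self-dual strings}, preprint, arXiv:2612.37267.

\bibitem{SB} E.~Sysoeva, A.~Bykov, \emph{Recurrence relation for instanton partition function in $SU(N)$ gauge theory}, arXiv:2209.14949.

\bibitem{Th} R.~Thomason, \emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. {\bf 68} (1992) 447--462.

\end{thebibliography}
\end{document}
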